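# An Euler product for generalized Whittaker multiplicities of finite symplectic and orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that the generalized Whittaker multiplicities of finite symplectic and orthogonal groups are polynomials in $q$, and found their degrees and leading coefficients. We give a short proof. The generating series of iterated Fourier–Jacobi descents is an Euler product, and one limit of this product gives every leading term. The facts needed about descents follow from linear algebra with Hermitian polynomial matrices.

## 1. The theorem

Let $k=\mathbb F_q$ have odd characteristic $p$ and quadratic character $\varepsilon$, and put $\delta=\varepsilon(-1)$. Let $G=\mathrm{Sp}(V)$ or $\mathrm O(V)$. The dimension and discriminant of $V$ stay fixed as $q$ varies. As in [LW], $q$ is large and $p>3(h_G-1)$, where $h_G$ is the Coxeter number.

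**Orbits.** Call an integer *paired* if it is odd in the symplectic case, or even in the orthogonal case. A nilpotent element splits $V$ orthogonally into single Jordan blocks of unpaired size, each carrying a sign, and pairs of equal blocks of paired size. Let $\mu$ be its partition and $a_i$ the sign of row $i$. The two rows of a pair are given any signs with product $\delta$. The *sign vector* $s$ is defined by
$$s_0=1,\qquad s_j=\delta^{j(j-1)/2}a_1\cdots a_j .$$
Thus $s_{j-1}=s_{j+1}$ when rows $j,j+1$ form a pair.

The rational orbit $\mathcal O=(\mu,s)$ has the complete invariants
$$C_c(\mu)=\sum_i\min(\mu_i,c),\qquad \operatorname{sgn}_c(\mathcal O)=s_{\#\{i:\,\mu_i\ge c\}}\qquad(c\ge1).$$
Orbits over different fields are identified when these invariants agree. For $\mathcal O'=(\lambda,s')$, write $\mathcal O\le\mathcal O'$ if $\mu\le\lambda$ in the dominance order and $\operatorname{sgn}_c\mathcal O=\operatorname{sgn}_c\mathcal O'$ for every paired $c$ with $C_c(\mu)=C_c(\lambda)$.

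Pad $\lambda$ with zeros to $\dim V$ rows, and group its rows of paired size into consecutive pairs. Let $I_{\rm mid}(\lambda)$ consist of the first rows of these pairs. Let $I_{\rm end}(\lambda)$ consist of their second rows and the last row of each run of equal positive unpaired parts. With $\mu_{>j}=\sum_{i>j}\mu_i$, put
$$\Delta(\mu,\lambda)=\#\{j\in I_{\rm end}(\lambda):\mu_{>j}>\lambda_{>j}\}-\#\{j\in I_{\rm mid}(\lambda):\mu_{>j}>\lambda_{>j}\}.$$

**Types.** A *class* is an orbit $x$ of Frobenius and inversion on $\bar k^\times\setminus\{\pm1\}$. Its degree is $d(x)=\#x/2$. Its kind $\kappa(x)$ is $\mathrm U$ if it is a single Frobenius orbit, and $\mathrm{GL}$ otherwise.

We use Lusztig's parametrization as normalized in [W1]. An irreducible representation $\pi$ is given by a finitely supported function $\rho$ from classes to partitions, a pair of symbols $\Xi=(\Lambda_1,\Lambda_{-1})$, and, for odd orthogonal groups, a sign. Its *type* is obtained by replacing $\rho$ with the multiset of triples $(d(x),\kappa(x),\rho(x))$ with $\rho(x)\ne\varnothing$.

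Let $m_{\mathcal O}(\pi)$ be the multiplicity of $\pi$ in the generalized Gelfand–Graev representation of $\mathcal O$. Let $\mathscr O^{\max}(\pi)$ be the set of maximal orbits with $m_{\mathcal O}(\pi)\ne0$, and let $\mathcal O_\pi$ be the stable wavefront orbit. Write $\pi^{\rm J}$ for the unipotent Jordan correspondent of $\pi$, $A$ for the component group, and $\bar A$ for Lusztig's canonical quotient. Put $c_G=2$ for odd orthogonal groups and $c_G=1$ otherwise.

**Theorem** (Li–Wang [LW, Theorems 1.1 and 1.2]). *Fix a type $\mathfrak t$ and a rational orbit $\mathcal O$ with partition $\mu$. There is a polynomial $m_{\mathcal O,\mathfrak t}$ over $\mathbb Q$ such that $m_{\mathcal O}(\pi)=m_{\mathcal O,\mathfrak t}(q)$ for all large $q$ and all $\pi$ of type $\mathfrak t$. If it is nonzero, its degree is $\frac12(\dim\mathcal O_\pi-\dim\mathcal O)$ and its leading coefficient is*
$$2^{-\Delta(\mu,\lambda)}\sum_{\substack{\mathcal O_0\in\mathscr O^{\max}(\pi)\\ \mathcal O_0\ge\mathcal O}}m_{\mathcal O_0}(\pi)
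=\frac{2^{-\Delta(\mu,\lambda)}\,Q_\pi(\mathcal O)\,|A(\mathcal O_\pi)|}{c_G\,|\mathscr O^{\max}(\pi)|\,|\bar A(\mathcal O_{\pi^{\rm J}})|}.$$
*Here $\lambda$ is the partition of $\mathcal O_\pi$, and $Q_\pi(\mathcal O)$ is the number of terms in the sum.*

### Earlier work and what is new

The representations are Kawanaka's [K]. The existence of $\mathcal O_\pi$ is due to Lusztig [L]; see also Taylor [T]. Wang [W2], building on [PW], determined which $m_{\mathcal O}(\pi)$ are nonzero and computed them at maximal orbits. The only earlier proof of the theorem that I know is the one in [LW].

Like that proof, ours uses Fourier–Jacobi descent for symplectic groups and theta lifting for orthogonal groups. It quotes only the results in §2, all of which [LW] also uses. There are three simplifications.

1. An Euler product (§3) replaces the enumeration of descent paths, the rank inequalities for first descents, the symbol interlacing and the mutations in [LW, §§4–5 and Appendix]. We never need the actual branching rule for symbols.
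2. Descents are treated as averages over Hermitian polynomial matrices (§6). The composition laws become statements about Schur complements, and the rank bound follows from the Smith normal form. This replaces the root exchanges, the first-descent theorem and the classification of maximal descent sequences that [LW] takes from [PW, W2].
3. Our limit formula (4.1) is additive in $\pi$. So the orthogonal case needs no distinguished constituent of the theta lift.

Several ideas are borrowed. From [LW] come the observation that $q$ enters only through the number of available classes, the sign twist that removes $\delta$, and the exponential identity behind the factors $\frac12$. Inserting auxiliary classes into a descent path is a device of [W2]. The Fourier transform and triangularity arguments in §6.3 follow [L] and [BM]. Polynomial matrix models of slices go back to Mirković and Vybornov [MV]; see [LWW] for classical types.

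## 2. Conventions and quoted results

Let $V$ be symplectic, $\mathfrak g=\mathfrak{sp}(V)$, and $\hat u=(u-1)(u+1)^{-1}$ for unipotent $u$. Take $f\in\mathcal O$ with its Dynkin grading, so that $f\in\mathfrak g_{-2}$. Choose a Lagrangian $\mathfrak l\subset\mathfrak g_1$ for the form $\operatorname{tr}(f[\cdot,\cdot])$, and put
$$\mathfrak n=\mathfrak l+\mathfrak g_{\ge2},\qquad \mathsf N=\{g:\hat g\in\mathfrak n\}.$$
Then $m_{\mathcal O}(\pi)$ is the dimension of the space $\mathrm{Wh}_{\mathcal O}(\pi)\subset\pi$ on which $\mathsf N$ acts by $\psi(\operatorname{tr}f\hat g)$. Here $\psi$ is a nontrivial additive character.

A Jordan block of size $2\ell$ generated by $v$ has sign $\varepsilon\langle f^\ell v,f^{\ell-1}v\rangle$. With this normalization an odd pair corresponds to two even rows whose signs have product $\delta$, as in [W2, LW]. Rescaling $\psi$, the trace form or the Cayley map multiplies the signs of all even rows by a common sign. We absorb these constants into $\psi$ so that our labels agree with theirs.

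For $\ell>0$, the *descent* $\mathcal D_{2\ell,a}\pi$ is $\mathrm{Wh}_{\mathcal O}(\pi)$ for $\mathcal O=[(2\ell,a),1,\dots,1]$. It is a representation of $\mathrm{Sp}(V_0)$, where $V_0\cong\mathfrak g_1$ is the weight-zero space. The action is defined through the Weil representation [G], and a unipotent $u$ that stabilizes $\mathfrak l$ acts by $\pi(u)$. For $\ell=0$ one sets $\mathcal D_{0,a}\pi=\pi\otimes\overline{\omega_a}$, where $\omega_a$ is the Weil representation with $\mathcal D_{2,a}\omega_a\ne0$.

We quote the following results. Theorem numbers in [W1, W2] refer to the versions cited in [LW].

**(B) Branching** [W1, Theorems 7.4(1) and 7.6(1)]. The irreducible representations of $\mathrm{Sp}_{2N}(k)$ correspond to all pairs $(\rho,\Xi)$ of *rank* $\sum_xd(x)|\rho(x)|+\operatorname{rk}\Xi=N$. The set of possible $\Xi$ is independent of $q$ and finite in each rank. Put
$$\Xi^{+}=\Xi,\qquad \Xi^{-}=(\Lambda_1,\Lambda_{-1}^t),\qquad \epsilon(\rho)=(-1)^{\sum_{\kappa(x)=\mathrm U}|\rho(x)|}.$$
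For large odd $q$ and $0\le\ell\le N$, a pair $(\rho',\Xi')$ of rank $N-\ell$ occurs in $\mathcal D_{2\ell,a}(\rho,\Xi)$ with multiplicity
$$B\bigl(\Xi^{e},\Xi'^{\,\delta e}\bigr)\prod_x b_{\kappa(x)}\bigl(\rho(x),\rho'(-x)\bigr),\qquad e=a\,\epsilon(\rho)\epsilon(\rho').\tag{2.1}$$
The explicit functions $B,b_{\rm GL},b_{\rm U}$ are recalled in [LW, §3.4]. We use only that they take nonnegative integer values, do not depend on $q,\ell,a$, and satisfy
$$b_\kappa(\varnothing,\varnothing)=b_\kappa(\varnothing,(1))=b_\kappa((1),\varnothing)=1.\tag{2.2}$$

**(W) Maximal orbits** [W2, Theorems 1.1(i) and 1.9]. For $G$ symplectic or orthogonal, every $\mathcal O_0\in\mathscr O^{\max}(\pi)$ lies in $\mathcal O_\pi$, and
$$m_{\mathcal O_0}(\pi)=\frac{|A(\mathcal O_\pi)|}{c_G|\mathscr O^{\max}(\pi)|\,|\bar A(\mathcal O_{\pi^{\rm J}})|}.$$
As in [LW], this formula serves only to equate the two expressions in the theorem. We prove the first one.

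**(T) Theta lifting.** Let $V$ be orthogonal of dimension $N$ and $W$ symplectic of dimension $2N$. Let $\Theta$ be the big theta lift from $\mathrm O(V)$ to $\mathrm{Sp}(W)$. Representations of $\mathrm O(V)$ are self-dual, so we omit contragredients. Let $\mathcal O^\uparrow$ be obtained from $\mathcal O$ by adding a column of length $N$ and keeping the signs.

1. [W1, Theorem 6.1] The constituents of $\Theta(\pi)$ have the same triples $(d(x),\kappa(x),\rho(x))$ as $\pi$. Their symbols are given by a combinatorial rule, subject for odd $N$ to a sign condition that selects one of $\pi$ and $\pi\otimes\det$. The multiset of types in $\Theta(\pi)\oplus\Theta(\pi\otimes\det)$ thus depends only on the type of $\pi$.
2. [W2, Theorem 8.6], after Gomez and Zhu [GZ]. If $m_{\mathcal O'}(\Theta\pi)\ne0$, there is $\tau:V\to W$ with $\tau\tau^*\in\mathcal O'$ such that the orbit $\mathcal O$ of $\tau^*\tau$ has $m_{\mathcal O}(\pi)\ne0$. Moreover $m_{\mathcal O^\uparrow}(\Theta\pi)=m_{\mathcal O}(\pi)$ for all $\mathcal O$; this is the case of that theorem in which $\tau$ is injective.

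## 3. The Euler product

Let $G=\mathrm{Sp}_{2N}(k)$ and $r=2N$. Partitions have $r$ rows, and zero rows get arbitrary signs. For a symplectic partition $\mu$ we have $I_{\rm mid}(\mu)=\{j:\mu_{>j}\text{ odd}\}$. Put $n(\mu)=(\lceil\mu_{>j}/2\rceil)_{1\le j\le r}$, and write $|n|=\sum_{j\ge1}n_j$. The centralizer dimension [CM, §6.1] is
$$\zeta(\mu)=\tfrac12\sum_i(2i-1)\mu_i+|I_{\rm mid}(\mu)|=N+2|n(\mu)|.\tag{3.1}$$

For $N=n_0\ge n_1\ge\dots\ge n_r=0$ and $s\in\{\pm1\}^r$, define
$$m(n,s)=\dim\mathcal D_{2\ell_r,a_r}\cdots\mathcal D_{2\ell_1,a_1}\pi,\qquad \ell_j=n_{j-1}-n_j,\quad a_j=\delta^{j-1}s_{j-1}s_j.$$
Say that $\pi$ is *bounded by* a symplectic partition $\lambda$ if $m_{\mathcal O}(\pi)=0$ unless $\mathcal O$ has partition $\le\lambda$. The next proposition is proved in §6, without using (B), (W) or (T).

**Proposition 1.** (a) *Let $\mathcal O=(\mu,s)$ and $I=I_{\rm mid}(\mu)$. Then*
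$$m_{\mathcal O}(\pi)=4^{-|I|}\sum_{K\subseteq I}q^{|K|}\sum_{\tilde s}m\bigl(n(\mu)-\mathbf 1_K,\tilde s\bigr),$$
*where $\tilde s$ runs over the sign vectors that agree with $s$ outside $I$.*

*Now suppose that $\pi$ is bounded by $\lambda$.*

(b) *If a $j$-fold descent of $\pi$ to $\mathrm{Sp}_{2N'}(k)$ is nonzero, then $N'\ge n(\lambda)_j$.*

(c) *If $s_{j-1}=s_{j+1}$ for all $j\in I_{\rm mid}(\lambda)$, then $m(n(\lambda),s)=2^{|I_{\rm mid}(\lambda)|}m_{(\lambda,s)}(\pi)$. Otherwise $m(n(\lambda),s)=0$.*

Define $\phi(i,\pm)=\frac12$ for $i>0$, $\phi(0,+)=1$, and $\phi=0$ in all other cases.

**Proposition 2.** *For $\pi$ of a fixed type $\mathfrak t$ and large $q$, the number $m(n,s)$ is a polynomial in $q$ depending only on $\mathfrak t,n,s$. Suppose these $\pi$ are bounded by $\lambda$, and put $n^0=n(\lambda)$. Then each $m(n^0,s')$ is constant, and*
$$\lim_{q\to\infty}q^{|n^0|-|n|}\,m(n,s)=\sum_{s'}m(n^0,s')\prod_{j=1}^r\phi(n_j-n_j^0,\,s_js_j').\tag{3.2}$$

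*Proof.* The number $m(n,s)$ is a sum of products of the weights (2.1), taken over chains of parameters $(\rho^{(j)},\Xi^{(j)})$ of ranks $n_j$ that start at $\pi$. Change variables:
$$\rho_j(x)=\rho^{(j)}((-1)^jx),\qquad \Xi_j=(\Xi^{(j)})^{\delta^j},\qquad t_j=s_j\,\epsilon(\rho_j).$$
The weight of step $j$ becomes
$$B\bigl(\Xi_{j-1}^{\,t_{j-1}t_j},\Xi_j^{\,t_{j-1}t_j}\bigr)\prod_xb_{\kappa(x)}(\rho_{j-1}(x),\rho_j(x)).$$
The sign $\delta$ has disappeared, and the symbols and the individual classes no longer interact.

Use the same sum to define $m(n,s)$ for every $n\in\mathbb Z_{\ge0}^r$ with $n_r=0$. Form the series $M=\sum m(n,s)\,y^n[s]$ in $y_1,\dots,y_{r-1}$ over the group ring of $\{\pm1\}^r$, and set $y_r=0$. Let $\eta_j$ be the group element with $-1$ in place $j$ only. Put $\eta_{j,\mathrm U}=\eta_j$ and $\eta_{j,\mathrm{GL}}=1$. Then
$$M=S\cdot\prod_xZ_{\kappa(x),\rho_0(x)}\bigl(y_1^{d(x)},\dots,y_r^{d(x)}\bigr),$$
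where
$$S=\sum_{t,\,\Xi_1,\dots,\Xi_r}[t]\prod_{j=1}^rB\bigl(\Xi_{j-1}^{\,t_{j-1}t_j},\Xi_j^{\,t_{j-1}t_j}\bigr)y_j^{\operatorname{rk}\Xi_j},\qquad
Z_{\kappa,\nu_0}=\sum_{\nu_1,\dots,\nu_r}\prod_{j=1}^rb_\kappa(\nu_{j-1},\nu_j)(\eta_{j,\kappa}y_j)^{|\nu_j|}.$$
Collect $S$ and the factors with $\rho_0(x)\ne\varnothing$ into a series $M^0$, which depends only on $\mathfrak t$. This gives
$$M=M^0\,Z_q,\qquad Z_q=\prod_{d,\kappa}Z_{\kappa,\varnothing}(y^d)^{\,p_{d,\kappa}(q)-h_{d,\kappa}}.\tag{3.3}$$
Here $p_{d,\kappa}(q)$ counts the classes of degree $d$ and kind $\kappa$, and $h_{d,\kappa}$ counts those occurring in $\pi$.

*Polynomiality.* Counting the elements $\alpha\ne\pm1$ of $\bar k^\times$ with $\alpha^{q^d}=\alpha^{-1}$, and those with $\alpha^{q^d}=\alpha$, gives
$$q^d-1=\sum_{i\mid d,\ d/i\text{ odd}}2i\,p_{i,\mathrm U},\qquad q^d-3=\sum_{i\mid d}2i\,p_{i,\mathrm{GL}}+\sum_{2i\mid d}2i\,p_{i,\mathrm U}.$$
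So $p_{d,\kappa}$ is a polynomial with leading term $q^d/2d$. By the binomial theorem, every coefficient of (3.3) is a polynomial in $q$.

*The limit of $Z_q$.* By (2.2), $Z_{\kappa,\varnothing}=1+\sum_j\eta_{j,\kappa}y_j+(\text{degree}\ge2)$. Hence, coefficient by coefficient,
$$\log Z_q(y/q)\longrightarrow\sum_j\frac{1+\eta_j}2\sum_{d\ge1}\frac{y_j^d}{d}.$$
Since $(1+\eta_j)/2$ is idempotent,
$$Z_q(y/q)\longrightarrow\prod_j\Bigl(1+\frac{1+\eta_j}2\cdot\frac{y_j}{1-y_j}\Bigr)=\sum_{n,s}y^n[s]\prod_j\phi(n_j,s_j).\tag{3.4}$$

*The lowest term of $M^0$.* We claim that if $y^{n'}$ occurs in $M^0$ and all $n'_i\le N$, then $n'_j\ge n^0_j$ for each $j$. Take a chain of nonzero weight with ranks $n'$. At each stage $0<i<j$, place the partition $(1)$ at $N-n'_i$ classes of degree one and kind $\mathrm{GL}$ that are used nowhere else. This is possible for large $q$, and by (2.2) it does not change the weights. The ranks up to stage $j$ are now $N,\dots,N,n'_j$, so the first $j$ steps are actual descents. Proposition 1(b) gives the claim.

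As $Z_q$ has constant term $1$, the claim shows that $M$ and $M^0$ have the same coefficient of $y^{n^0}$. It also shows that, among monomials with all exponents at most $N$, only $y^{n^0}$ survives in the limit of $q^{|n^0|}M^0(y/q)$. Multiplying by (3.4) gives (3.2). ∎

## 4. The symplectic case

Propositions 1(a) and 2 give the polynomial $m_{\mathcal O,\mathfrak t}$. Suppose that the representations of type $\mathfrak t$ are bounded by $\lambda$, and let $\mathcal O=(\mu,s)$ with $\mu\le\lambda$. We show that
$$\lim_{q\to\infty}q^{-(\zeta(\mu)-\zeta(\lambda))/2}\,m_{\mathcal O}(\pi)=2^{-\Delta(\mu,\lambda)}\sum_{\substack{\mathcal O_0\ge\mathcal O\\ \mathcal O_0\text{ has partition }\lambda}}m_{\mathcal O_0}(\pi).\tag{4.1}$$

Put $i_j=n(\mu)_j-n(\lambda)_j\ge0$. By (3.1), Proposition 1(a) and (3.2), the left side equals $\sum_{s'}m(n(\lambda),s')\prod_j\theta_j(s'_j)$, where
$$\theta_j(s'_j)=\begin{cases}\phi(i_j,s_js'_j)&\text{if }\mu_{>j}\text{ is even},\\[2pt]
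\frac14&\text{if }\mu_{>j}\text{ is odd and }i_j=0,\\[2pt]
\frac12&\text{if }\mu_{>j}\text{ is odd and }i_j>0.\end{cases}$$
Now insert Proposition 1(c). The orbit $\mathcal O_0=(\lambda,s')$ determines, and is determined by, the signs $s'_j$ with $j\in I_{\rm end}(\lambda)$. Sum over the other signs. The contribution of each index $j$ is as follows.

| Index | Factor | If $\mu_{>j}>\lambda_{>j}$ | If $\mu_{>j}=\lambda_{>j}$ |
|---|---|---|---|
| $j\in I_{\rm end}(\lambda)$ | $\theta_j(s'_j)$ | $1/2$ | $1$ if $s_j=s'_j$, else $0$ |
| $j\in I_{\rm mid}(\lambda)$ | $2(\theta_j(+)+\theta_j(-))$ | $2$ | $1$ |
| other $j$ | $\theta_j(+)+\theta_j(-)$ | $1$ | $1$ |

The product is $2^{-\Delta(\mu,\lambda)}$ if $s_j=s'_j$ for all $j\in I_{\rm end}(\lambda)$ with $\mu_{>j}=\lambda_{>j}$, and is $0$ otherwise.

It remains to see that this condition means $\mathcal O\le\mathcal O_0$. The function $j\mapsto cj+\mu_{>j}$ has minimum $C_c(\mu)$, attained exactly when $\mu_j\ge c\ge\mu_{j+1}$, where $\mu_0=\infty$. Call such a $j$ a *$c$-minimizer*. For odd $c$ there are $c$-minimizers with $\mu_{>j}$ even, and all of these have $s_j=\operatorname{sgn}_c\mathcal O$. As the odd number $c$ varies, the positive ones make up $I_{\rm end}(\mu)$. The same holds for $\lambda$. Since $\mu_{>j}\ge\lambda_{>j}$ for all $j$, the following are equivalent:

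- $j$ is a $c$-minimizer of $\lambda$ and $\mu_{>j}=\lambda_{>j}$;
- $j$ is a $c$-minimizer of $\mu$ and $C_c(\mu)=C_c(\lambda)$.

So the two sign conditions coincide, and (4.1) is proved.

By polynomiality, the partition $\lambda$ of $\mathcal O_\pi$ depends only on $\mathfrak t$ for large $q$. Apply (4.1) with this $\lambda$. By (W), the nonzero terms on the right are those with $\mathcal O_0\in\mathscr O^{\max}(\pi)$. If $m_{\mathcal O,\mathfrak t}\ne0$, then $\mathcal O$ lies below some maximal orbit, so the limit is positive. Thus (4.1) gives both the degree and the leading coefficient. ∎

## 5. The orthogonal case

Polynomiality and (4.1) need only that $q$ is odd and large, so they apply to the group $\mathrm{Sp}(W)$ in (T). Put $\Pi=\Theta(\pi)\oplus\Theta(\pi\otimes\det)$. Since $\det$ is trivial on unipotent elements, (T2) gives
$$2m_{\mathcal O}(\pi)=m_{\mathcal O^\uparrow}(\Pi).$$
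Adding a column gives $C_1=N$ and $\operatorname{sgn}_1=\operatorname{disc}V$, and
$$C_{c+1}(\mu^\uparrow)=N+C_c(\mu),\qquad \operatorname{sgn}_{c+1}(\mathcal O^\uparrow)=\operatorname{sgn}_c(\mathcal O).$$
So it respects the identification of orbits as $q$ varies. Polynomiality now follows from (T1) and the symplectic case.

Let $\lambda$ be the partition of $\mathcal O_\pi$. For $c\ge0$ we have $\operatorname{rank}(\tau\tau^*)^{c+1}\le\operatorname{rank}(\tau^*\tau)^c$. By (T2), every constituent of $\Pi$ is therefore bounded by $\lambda^\uparrow$. Apply (4.1) to $\mathcal O^\uparrow$ and $\lambda^\uparrow$, and sum over the constituents.

By the formulas above, the orbits with partition $\lambda^\uparrow$ above $\mathcal O^\uparrow$ are exactly the $\mathcal O_0^\uparrow$ with $\mathcal O_0\ge\mathcal O$ of partition $\lambda$. Adding $1$ to each of the $N$ rows reverses their parities and preserves the differences $\mu_{>j}-\lambda_{>j}$, so it preserves $\Delta$. It raises every centralizer dimension by $N(N+1)/2$ [CM, §6.1], so it preserves codimensions.

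Hence (4.1) holds for $\mathrm O(V)$, with $\zeta$ the orthogonal centralizer dimension. We conclude from (W) as in §4. ∎

## 6. Proof of Proposition 1

In this section $q$ is any odd prime power, and $\mathbb E$ denotes the uniform average over a finite set.

### 6.1 Hermitian polynomial matrices

A *pair* is a symplectic space $V$ with an element $X\in\mathfrak{sp}(V)$. We regard invariant functions on $\mathfrak{sp}(V)$ as functions of pairs up to isomorphism. Put $h(v,v')=\langle v,(z-X)^{-1}v'\rangle$.

Rational functions are expanded at $z=\infty$. We write $\deg$ for the top exponent and $\operatorname{res}$ for the coefficient of $z^{-1}$. Put $P^*(z)=P(-z)^{T}$. A nonsingular polynomial matrix $P=P^*$ defines the pair
$$V_P=\operatorname{coker}P,\qquad\langle u,u'\rangle=\operatorname{res}(u^*P^{-1}u'),\qquad X=z.$$
Its dimension is $\deg\det P$, and $h(u,u')$ is the fractional part of $u^*P^{-1}u'$. Matrices congruent over $k[z]$ give isomorphic pairs. Every pair arises in this way: take $P=(z-X)\Omega^{-1}$, where $\Omega$ is the Gram matrix.

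Suppose that
$$P=\begin{pmatrix}P_1&w^*\\ w&P'\end{pmatrix},\qquad Q=P_1-w^*P'^{-1}w,\qquad V'=V_{P'},$$
with $P_1$ of size $g$. The substitution $(u_1,u')\mapsto(u_1-w^*P'^{-1}u',\,u')$ gives
$$V_P\cong\{(\xi,v)\in k(z)^g\oplus V':\ \xi+h(w,v)\in k[z]^g\}\big/(Q,w)\,k[z]^g,\tag{6.1}$$
with form $\operatorname{res}(\xi^*Q^{-1}\xi')+\langle v,v'\rangle$. Here the columns of $w$ are read in $V'$. So $V_P$ depends only on the pair $V'$, on $w\in(V')^g$ and on $Q$. The matrix $Q$ can be any nonsingular Hermitian matrix with $Q+h(w,w)$ polynomial. We call $(w,Q)$ an *extension* of $V'$.

A *block* is one of the matrices
$$J_{2\ell,a}=a(-z^2)^\ell\quad(a\in k^\times),\qquad J_{2\ell+1}=(-z^2)^\ell\begin{pmatrix}0&z\\-z&0\end{pmatrix}\qquad(\ell\ge0).$$
These define a row of length $2\ell$ and sign $\varepsilon(a)$, and two rows of length $2\ell+1$. A *$J$-extension* is an extension with $\deg(Q-J)<\deg J$. The number of $J$-extensions of $V'$ is $q^{\ell+\dim V'}$ in the even case and $q^{4\ell+3+2\dim V'}$ in the odd case. For an invariant function $F$, define
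$$E_JF(V')=\#\{J\text{-extensions of }V'\}^{1/2}\ \mathbb E_{J\text{-extensions}}\,F(V_P).$$
We write $E_{2\ell,a}$ and $E_{2\ell+1}$ for these operators. The first depends on $a$ only through $\varepsilon(a)$, so we also index it by signs.

For $J=J_{0,a}$, every class in (6.1) has a unique representative with $\deg\xi<0$. Multiplying it by $z$ and reducing again shows that
$$V_P\cong\bigl(V',\ X'+a^{-1}\langle w,\cdot\rangle w\bigr).\tag{6.2}$$

**Lemma 3.** *Let $a,b\in k^\times$ and $U_x=E_{2\ell,x}E_{2\ell+2,ab/x}$. Then*
$$E_{2\ell+2,b}E_{2\ell,a}=(1+\varepsilon(-ab))\Bigl(E_{2\ell+1}-\sum_{x\ne0}U_x\Bigr)+\sum_{y^2\ne-ab}U_{a+y^2/b},\tag{6.3}$$
*with $x,y\in k$. Consequently*
$$4E_{2\ell+1}=\sum_{\sigma=\pm}\bigl(E_{2\ell+2,\delta\sigma}E_{2\ell,\sigma}+q\,E_{2\ell,\delta\sigma}E_{2\ell+2,\sigma}\bigr).\tag{6.4}$$

*Proof.* Fix $F$ and $V'$. For $xt\ne y^2$, let $T(x,y,t)$ be $q^{2\ell+1/2+\dim V'}$ times the average of $F$ over the extensions with
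$$Q=(-z^2)^\ell\begin{pmatrix}x&yz\\-yz&-tz^2\end{pmatrix}+(\text{lower powers of }z\text{ in each entry}).$$
Congruence by $\left(\begin{smallmatrix}1&\alpha z\\0&\beta\end{smallmatrix}\right)$, with $\beta\neq0$, sends $(x,y,t)$ to $(x,\ \alpha x+\beta y,\ \alpha^2x+2\alpha\beta y+\beta^2t)$. Hence
$$T(x,y,t)=T(x,0,t-y^2/x)\quad(x\ne0),\qquad T(0,y,t)=T(0,1,0).\tag{6.5}$$

Two successive extensions of size one form an extension of size two. The first is $(w_2,Q_{22})$. In the notation of (6.1), the second has vector $(Q_{21},w_1)$ modulo $(Q_{22},w_2)$, and its matrix is $Q_{11}-Q_{12}Q_{21}/Q_{22}$. This vector is uniformly distributed when $w_1$ is arbitrary and $\deg Q_{21}$ is bounded by any fixed integer $\ge\deg Q_{22}-1$. Using this with the two indices in either order, we get at $V'$
$$E_{2\ell+2,b}E_{2\ell,a}F=\sum_yT(a+y^2/b,\,y,\,b),\qquad U_xF=T(x,0,ab/x).$$
Since the polynomial part of $Q_{22}$ is even, we also have $E_{2\ell+1}F=\sum_xT(x,1,0)$.

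By (6.5), each $y$ with $y^2\ne-ab$ contributes $U_{a+y^2/b}F$. The other $1+\varepsilon(-ab)$ values of $y$ each contribute $T(0,1,0)$. When $-ab$ is a square, $T(0,1,0)=E_{2\ell+1}F-\sum_{x\ne0}U_xF$. This proves (6.3).

Now take $b=-1/a$ and sum over $a\in k^\times$. For each $y\ne\pm1$, the index $a(1-y^2)$ runs over $k^\times$. So the right side becomes $2(q-1)E_{2\ell+1}-q\sum_xU_x$. Dividing by $(q-1)/2$ gives (6.4). ∎

### 6.2 Slices

Let $P_0$ be block diagonal, made of blocks as above, with positive row degrees $\mu_1\ge\mu_2\ge\cdots$. The pair $(V,f)=V_{P_0}$ represents a rational orbit $\mathcal O$, and every orbit arises in this way. Let $e_i$ be the standard generators. In the Dynkin grading, the basis vector $f^ae_i$ $(0\le a<\mu_i)$ has weight $\mu_i-1-2a$.

Let $E_{P_0}$ be the composite of the operators $E_J$ of the blocks, with the top left one applied first. By (3.1), their normalizing factors multiply to $q^{\zeta(\mu)/2}$.

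**Lemma 4.** (a) *For invariant $F$ we have $q^{\zeta(\mu)/2}\,\mathbb E_{X\in f+\mathfrak g_{\ge0}}F(X)=E_{P_0}F$.*

(b) *Let $\mathcal O=[(2\ell,a),1,\dots,1]$. If the average in (a) is restricted to those $X$ whose $V_0$-block is a given $X'$, the left side becomes $|\mathfrak{sp}(V_0)|^{1/2}E_{2\ell,a}F(V_0,X')$.*

(c) *A nilpotent $X\in f+\mathfrak g_{\ge0}$ either lies in $\mathcal O$ or has partition $>\mu$.*

*Proof.* Put $\mu_{ij}=(\mu_i+\mu_j)/2$. Let $\mathcal P$ be the set of Hermitian polynomial matrices with $\deg(P-P_0)_{ij}\le\mu_{ij}-1$. Dividing row and column $i$ by $z^{\mu_i/2}$ shows that this bound is equivalent to
$$\deg(P^{-1}-P_0^{-1})_{ij}\le-\mu_{ij}-1.\tag{6.6}$$
A *frame* is an element $X\in f+\mathfrak g_{\ge0}$ together with vectors $v_i\in e_i+V_{\ge\mu_i+1}$. The vectors $X^av_i$ $(a<\mu_i)$ then form a basis, so $G_{\ge2}=G\cap(1+\operatorname{End}_{\ge2}V)$ acts freely on frames. We show that its orbits correspond to the matrices $P\in\mathcal P$, with $(V,X)\cong V_P$.

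Given a frame, let $R=(h(v_i,v_j))$. Comparing weights gives $\langle v_i,X^av_j\rangle=\langle e_i,f^ae_j\rangle$ for $a<\mu_{ij}$. This is (6.6) for $P=R^{-1}$. Let $C$ be a square matrix of relations for the generators $v_i$ of the $k[z]$-module $V$. Then $RC$ is polynomial and its determinant has degree $0$, so it is invertible over $k[z]$. Hence $P=C(RC)^{-1}$ lies in $\mathcal P$, and $(V,X)\cong V_P$. Two frames with the same $P$ differ by the isometry that matches their bases, and this isometry lies in $G_{\ge2}$.

Conversely, let $P\in\mathcal P$. Define $\iota:V\to V_P$ by $f^ae_i\mapsto z^ae_i$ for $a<\mu_i$. By (6.6),
$$\langle\iota v,\iota v'\rangle=\langle v,(1+Y)v'\rangle,\qquad\langle\iota v,z\iota v'\rangle=\langle v,(f+Y')v'\rangle,$$
with $Y\in\operatorname{End}_{\ge2}V$ self-adjoint and $Y'\in\operatorname{End}_{\ge0}V$. Since $p$ is odd, $\iota(1+Y)^{-1/2}$ is defined, and it is an isometry onto $V_P$. It pulls back $z$ and the standard generators to a frame with matrix $P$. This proves the correspondence. In particular, the average in (a) equals $\mathbb E_{P\in\mathcal P}F(V_P)$.

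Now split off the first block $J$, and fix $P'$. Row $j$ of $w$ ranges over all polynomials of degree at most $\mu_{1j}-1$, and $\mu_{1j}\ge\mu_j$. The vectors $z^ae_j$ $(a<\mu_j)$ span $V_{P'}$, so the columns of $w$ are uniformly distributed there. Also $\deg(w^*P'^{-1}w)\le\mu_1-2$, so the condition on $P_1$ reads $\deg(Q-J)<\mu_1$. Thus $P$ is a uniformly distributed $J$-extension of $V_{P'}$. Induction on the number of blocks gives (a).

In (b) we have $\deg w\le\ell-1$. Modulo $V_{\ge1}$, the relations given by the columns $j>1$ of $P$ therefore read $\sum_{i>1}P'_{ij}(X')e_i=0$. So $P'=(z-X')\Omega^{-1}$, with $\Omega$ the Gram matrix of $V_0$. Fixing $X'$ is thus the same as fixing $P'$, and the previous paragraph applies.

For (c), the vectors $X^ae_i$ with $c\le a<\mu_i$ are independent, so $\operatorname{rank}X^c\ge\operatorname{rank}f^c$. If equality holds for all $c$, these vectors span the image of $X^c$. Comparing weights then gives $X^{\mu_i}e_i\in X^{\mu_i}V_{\ge\mu_i+1}$, so there is a frame with $X^{\mu_i}v_i=0$ for all $i$. For this frame $R=P_0^{-1}$, and hence $X\in\mathcal O$. ∎

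### 6.3 Fourier transform

Call an invariant function $F$ on $\mathfrak g$ a *density* of a representation $\pi$ if
$$\operatorname{tr}\pi(u)=|\mathfrak g|^{1/2}\,\mathbb E_{X\in\mathfrak g}F(X)\psi(\operatorname{tr}X\hat u)\qquad\text{for all unipotent }u.\tag{6.7}$$
Densities exist by Fourier inversion.

**Lemma 5.** *Let $F$ be a density of $\pi$.*

(a) *We have $m_{\mathcal O}(\pi)=E_{P_0}F$.*

(b) *The function $E_{2\ell,a}F$ is a density of $\mathcal D_{2\ell,a}\pi$.*

(c) *If $\pi$ is bounded by $\lambda$, it has a density supported on nilpotent elements with partition $\le\lambda$.*

*Proof.* We compute the trace of $u$ on $\mathrm{Wh}_{\mathcal O}(\pi)$ in two cases. For (a), $\mathcal O$ is arbitrary and $u=1$. For (b) with $\ell>0$, $\mathcal O=[(2\ell,a),1,\dots,1]$ and $u\in\mathrm{Sp}(V_0)$ is unipotent. We need three facts about $g\in\mathsf N$, all clear when $u=1$:

- $g\mapsto\widehat{ug}$ is a bijection from $\mathsf N$ to $\hat u+\mathfrak n$;
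- $\operatorname{tr}f\,\widehat{ug}=\operatorname{tr}f\hat g$;
- $g^{-1}\hat ug-\hat u$ lies in $\mathfrak n$ and is orthogonal to $f$.

In the second case, take $\mathfrak l$ to come from a $u$-stable Lagrangian $L\subset V_0$. Put
$$\mathcal A=\operatorname{Hom}(V_{-1},L)+\operatorname{Hom}(V_0/L,V_1)+\operatorname{End}_{\ge2}V.$$
Then $\mathfrak n=\mathfrak g\cap\mathcal A$, and $\mathcal A$ is an ideal of the nilpotent algebra $\mathcal B=\mathcal A+(u-1)k[u]$. We have $\mathcal A^2\subset\operatorname{End}_{\ge3}V$ and $f(u-1)=(u-1)f=0$, so $\operatorname{tr}(f\mathcal B^2)=0$. The three facts follow by reducing modulo $\mathcal A$ and modulo $\mathcal B^2$.

Inserting (6.7) and using the first two facts, we obtain
$$\operatorname{tr}(u\mid\mathrm{Wh}_{\mathcal O}\pi)=\mathbb E_{g\in\mathsf N}\operatorname{tr}\pi(ug)\,\psi(-\operatorname{tr}f\hat g)
=\frac{|\mathfrak g|^{1/2}}{|\mathfrak n|}\,\mathbb E_{X\in f+\mathfrak n^\perp}F(X)\psi(\operatorname{tr}X\hat u).$$
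The constant is $q^{\zeta(\mu)/2}$. By the third fact, the function being averaged is $\mathsf N$-invariant. Since $\mathfrak n^\perp=[\mathfrak l,f]+\mathfrak g_{\ge0}$, the group $\mathsf N$ permutes the cosets of $\mathfrak g_{\ge0}$ in $f+\mathfrak n^\perp$ transitively. So we may average over $f+\mathfrak g_{\ge0}$ instead. Lemma 4 now gives (a), and (b) for $\ell>0$.

For $\ell=0$, realize a Weil representation $\omega$ by induction from a $u$-stable Lagrangian $L\subset V$. For a constant $a\in k^\times$ determined by the central character, the induced character formula gives
$$\operatorname{tr}\omega(u)=|V|^{-1/2}\sum_{v:\,(u-1)v\in L}\psi(2a^{-1}\langle v,uv\rangle)=|V|^{-1/2}\sum_{w\in V}\psi(a^{-1}\langle w,\hat uw\rangle).$$
Here $w=(u+1)v$, and the added terms, those with $\hat uw\notin L$, cancel on each coset of $L$. The last summand is $\psi(\operatorname{tr}X_w\hat u)$ with $X_w=a^{-1}\langle w,\cdot\rangle w$. For $w\ne0$ this element lies in $[(2,\varepsilon(a)),1,\dots,1]$, so $\omega=\omega_{\varepsilon(a)}$ by part (a). Multiplying characters shows that $\pi\otimes\overline\omega$ has density $X'\mapsto|V|^{-1/2}\sum_wF(X'+X_w)$. By (6.2), this is $E_{0,a}F$.

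For (c), note that (a) holds for any class function on the unipotent set, with $m_{\mathcal O}$ defined by the average over $\mathsf N$. By Lemma 4(a) and (c), the matrix $(E_{P_0}\mathbf 1_{\mathcal O'})$, indexed by pairs of nilpotent orbits, is triangular with nonzero diagonal. The transforms (6.7) of the functions $\mathbf 1_{\mathcal O'}$ are therefore independent, and by counting they form a basis of these class functions. So $\pi$ has a density $F$ with nilpotent support. If $\mathcal O$ has maximal partition in that support, triangularity gives $m_{\mathcal O}(\pi)\ne0$, so this partition is $\le\lambda$. ∎

### 6.4 Conclusion

By Lemma 5(b), $m(n,s)=E_{2\ell_r,a_r}\cdots E_{2\ell_1,a_1}F$ for any density $F$ of $\pi$. Zero rows have no effect, because $E_{0,a}$ is the identity on the zero space.

For Proposition 1(a), substitute (6.4) for each odd block in Lemma 5(a). Suppose the block occupies rows $j,j+1$. The rank after row $j$ is $n(\mu)_j$ in the first term of (6.4), and $n(\mu)_j-1$ in the second. The two values of $\sigma$ give the two values of $\tilde s_j$, and the other entries of $s$ are unchanged. This is the stated formula.

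For parts (b) and (c), choose $F$ as in Lemma 5(c). Apply to $F$ any operators $E_J$ with $j$ rows in total, and suppose the result is nonzero at $V_{P'}$. Then $P'$ is obtained by deleting $j$ rows and columns from a matrix $P$ such that $V_P$ is nilpotent with partition $\nu\le\lambda$. The invariant factors of $P$ are the powers $z^{\nu_i}$, so $z^{\nu_{>j}}$ divides the minor $\det P'$. Hence
$$\dim V_{P'}\ge\nu_{>j}\ge\lambda_{>j}.\tag{6.8}$$
This proves (b).

Finally, the product that computes $m(n(\lambda),s)$ contains $E_{2\ell+2,a_{j+1}}E_{2\ell,a_j}$ for each $j\in I_{\rm mid}(\lambda)$, where $\lambda_j=2\ell+1$. Apply (6.3) at each such $j$. Every term containing some $U_x$ vanishes by (6.8), because it passes through dimension $\lambda_{>j}-1$ after $j$ rows. What remains is $E_{2\ell+1}$, with coefficient $1+\delta a_ja_{j+1}=1+s_{j-1}s_{j+1}$. Lemma 5(a) now gives (c). This completes the proof of Proposition 1 and of the theorem. ∎
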